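# Eigenvalue sampling by repeated halving: a short proof of the Swartworth–Woodruff theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swartworth and Woodruff proved that a random principal submatrix of dimension $\tilde O(\varepsilon^{-2})$ determines all eigenvalues of a symmetric $n\times n$ matrix with bounded entries to within $\varepsilon n$. We give a short proof whose only non-elementary input is the matrix Hoeffding inequality. It consists of one lemma, on discarding half of the indices, and a convergent series. It gives sample size $O(\varepsilon^{-2}\log(1/\varepsilon))$, which is optimal for this estimator. The same lemma proves their theorem on squared row-norm sampling.

## 1. Introduction

All matrices are real, $\|\cdot\|$ is the Euclidean or operator norm, and logarithms are natural. The constant $C$ and the constants in $O(\cdot)$ are absolute. For symmetric matrices of equal size, with eigenvalues in decreasing order, write

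$$d(X,Y)=\max_k|\lambda_k(X)-\lambda_k(Y)|.$$

The *uniform sampling estimator* with parameter $s$ puts each index of $A$ into a set $S$ independently with probability $p=\min(1,s/n)$. It outputs the eigenvalues of the $n\times n$ matrix $M$ that equals $A/p$ on $S\times S$ and is zero elsewhere. This is Algorithm 1 of [SW].

**Theorem 1.** *Let $A$ be a symmetric $n\times n$ matrix with entries in $[-1,1]$, and let $\varepsilon,\delta\in(0,1)$. If*

$$s\ge C\varepsilon^{-2}\log\frac{2}{\varepsilon\delta},$$

*then $d(M,A)\le\varepsilon n$ with probability at least $1-\delta$.*

### Previous results

Bhattacharjee, Dexter, Drineas, Musco and Ray [BDDMR] introduced the problem and showed that $s=\tilde O(\varepsilon^{-3}\log^3 n)$ suffices. The main theorem of Swartworth and Woodruff [SW] states that $s=O(\varepsilon^{-2}\log^2(1/\varepsilon))$ suffices for success probability $2/3$. They also obtain error $\varepsilon\|A\|_F$ for arbitrary symmetric $A$ by sampling $\varepsilon^{-2}\operatorname{polylog}(n/\varepsilon)$ indices according to squared row norms.

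Their proof separates large eigenvalues from small ones and then has five parts:

1. subspace embeddings at every dyadic scale of the spectrum;
2. a lower bound on the sampled eigenvalues, using a subspace built to avoid the large negative eigenvectors;
3. a separate upper bound, tracking the interaction of every pair of scales;
4. a bound on the small part, imported from [BDDMR] and based on the random-submatrix norm theorems of [RV, T08];
5. a bootstrapping argument that removes $\log n$.

Menand, Waingarten and Woodruff [MWW], building on [MW], recently reduced the sample size in the row-norm model to the optimal $O(\varepsilon^{-2}\log(1/\varepsilon))$. They also sketch a reduction from the bounded-entry model. Their analysis keeps parts 1 and 2 and sharpens part 3. It proves a dimension-free form of part 4 by decoupling and symmetrization.

### What is new

The main contribution is the proof in Sections 3 and 4, which replaces all five parts with two observations.

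* **Discard at most half of the indices at a time.** One such step enlarges the norm of any matrix by a factor of at most 2. We may therefore round the spectrum to a grid before each step. The small eigenvalues then need no separate argument.
* **After rounding, eigenvalues cannot cross the midpoints of the grid.** One variance computation proves this. It gives upper and lower bounds for eigenvalues of every size and sign at once.

Theorem 1 implies the main theorem of [SW]. It saves a logarithm and gives logarithmic dependence on $1/\delta$ from a single sample.

Sections 5 and 6 are not needed for Theorem 1. Section 5 derives from the same lemma the row-norm theorem of [SW] and the sample-size bound of [MWW]. Section 6 shows that the remaining logarithm in Theorem 1 is necessary for this estimator. We do not treat the eigenvector results of [SW] or the entrywise sparsification of [MWW].

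Several ingredients have precedents. Repeated halving is a classical device [Ta, CLMMPS], recently used by Nenadov and Verlinde [NV] to study positive semidefiniteness of random submatrices. The bootstrapping in [SW] also composes samples. Weighting a perturbation by the square root of a resolvent is standard in relative perturbation theory; see [W]. The variance computation follows Rudelson [R], and the bound on $K_{ii}$ below plays the role of the incoherence bound of [BDDMR].

## 2. Standard tools

The function $d$ satisfies the triangle inequality and Weyl's inequality $d(X,Y)\le\|X-Y\|$. Padding $X$ and $Y$ with equally many zero rows and columns does not increase $d$, because matching two lists in sorted order minimizes the largest discrepancy. For square matrices, $XY$ and $YX$ have the same eigenvalues.

**Matrix Hoeffding inequality** ([T12, Theorem 1.3], applied to both signs). Let $\xi_i$ be independent mean-zero random variables in $[-1,1]$. Let $Y_i$ be fixed symmetric $m\times m$ matrices with $\|\sum_iY_i^2\|\le\sigma^2$. Then

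$$\Pr\Big(\Big\|\sum_i\xi_iY_i\Big\|\ge1\Big)\le 2m\,e^{-1/(8\sigma^2)}.\tag{1}$$

**Scalar Chernoff bound.** Let $Z$ be a sum of independent nonnegative random variables, each of which is either constant or at most $\beta$. Then

$$\Pr(Z>2\,\mathbb EZ+\beta u)\le e^{-u}.\tag{2}$$

Indeed, $e^x\le1+2x$ on $[0,1]$ gives $\mathbb Ee^{Z/\beta}\le e^{2\mathbb EZ/\beta}$, and Markov's inequality applies.

## 3. One halving step

The case to keep in mind is that of random signs $\xi_i$. Then $TXT$ below keeps a random half of the indices of $X$ and doubles the surviving entries.

**Lemma 2.** *Let $X$ be a symmetric $m\times m$ matrix. Let $E=\operatorname{diag}(\xi_1,\dots,\xi_m)$, where the $\xi_i$ are independent mean-zero random variables in $[-1,1]$, and put $T=(I+E)^{1/2}$. Let $r>0$ satisfy $\|Xe_i\|\le r$ for every $i$ such that $\xi_i$ is not identically zero. Then for $\gamma\in(0,1)$, with probability at least $1-\gamma$,*

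$$d(TXT,X)\le42\,r\sqrt{\log(4m^2/\gamma)}.$$

**Proof.** Put $\eta=6r\sqrt{\log(4m^2/\gamma)}$.

*Step 1: round the spectrum.* Obtain $B$ from $X$ by rounding each eigenvalue toward zero to an even multiple of $\eta$, keeping the eigenvectors. Then $B^2\preceq X^2$ and $\|X-B\|\le2\eta$. Since $\|T\|^2\le2$, Weyl's inequality gives

$$d(TXT,X)\le4\eta+d(TBT,B)+2\eta.$$

It therefore suffices to show that $d(TBT,B)\le\eta$ with probability at least $1-\gamma$. Call the numbers $\lambda_k(B)\pm\eta$ *fences*. There are at most $2m$ fences, and each is an odd multiple of $\eta$.

*Step 2: one estimate per fence.* For a fence $t$, let

$$G=(tI-B)^{-1}B,\qquad K=(G^2)^{1/2}.$$

If $\lambda$ is a nonzero eigenvalue of $B$, then $|\lambda|$, $|t|$ and $|t-\lambda|$ are all at least $\eta$. The corresponding eigenvalue of $K$ therefore satisfies both

$$\Big|\frac{\lambda}{t-\lambda}\Big|=|t|\,\Big|\frac1{t-\lambda}-\frac1t\Big|\le\frac{2|t|}{\eta}
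\quad\text{and}\quad
\Big|\frac{\lambda}{t-\lambda}\Big|=\frac{\lambda^2}{|t|}\,\Big|\frac1{t-\lambda}+\frac1\lambda\Big|\le\frac{2\lambda^2}{\eta|t|}.$$

Since $K$ vanishes on $\ker B$ and $B^2\preceq X^2$, we get

$$\|K\|\le\frac{2|t|}{\eta},\qquad K_{ii}\le\frac{2\|Xe_i\|^2}{\eta|t|}.$$

Write $K^{1/2}EK^{1/2}=\sum_i\xi_iY_i$ with $Y_i=K^{1/2}e_ie_i^{\mathsf T}K^{1/2}$, omitting the indices with $\xi_i\equiv0$. We have $Y_i^2=K_{ii}Y_i$ and $\sum_iY_i\preceq K$. Hence

$$\Big\|\sum_iY_i^2\Big\|\le\frac{2r^2}{\eta|t|}\cdot\frac{2|t|}{\eta}=\frac{4r^2}{\eta^2},$$

whatever the location of the fence. By (1) and a union bound, except with probability $4m^2e^{-\eta^2/(32r^2)}\le\gamma$,

$$\|K^{1/2}EK^{1/2}\|<1\quad\text{for every fence }t.\tag{3}$$

*Step 3: no eigenvalue crosses a fence.* Assume (3) and fix a fence $t$. Write $G=K^{1/2}QK^{1/2}$, where $Q=\operatorname{sign}(G)$ has norm at most 1. Then $GE$ has the same eigenvalues as $QK^{1/2}EK^{1/2}$, so they all have modulus less than 1. Consequently

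$$tI-B(I+\theta E)=(tI-B)(I-\theta GE)$$

is invertible for every $\theta\in[0,1]$. Thus no fence is an eigenvalue of $B(I+\theta E)$, or equivalently of the symmetric matrix

$$B_\theta=(I+\theta E)^{1/2}B(I+\theta E)^{1/2}.$$

The continuous function $\theta\mapsto\lambda_k(B_\theta)$ starts at $\lambda_k(B)$ and never equals $\lambda_k(B)\pm\eta$. Since $B_1=TBT$, it follows that $|\lambda_k(TBT)-\lambda_k(B)|<\eta$ for every $k$. ∎

## 4. Proof of Theorem 1

We may assume $s<n$. Put $\ell=\log(2s/\delta)$. Take independent uniform variables $U_1,\dots,U_n\in[0,1]$, and define

$$p_j=\min(1,2^js/n),\qquad s_j=np_j,\qquad S_j=\{i:U_i\le p_j\}.$$

Let $M_j$ equal $A/p_j$ on $S_j\times S_j$ and zero elsewhere. Then $M_0$ is distributed as $M$, and $M_J=A$ for the first $J$ with $p_J=1$.

Fix $1\le j\le J$, so that $2^{j-1}s\le s_j\le2^js$. By (2) and $s\ge\log(4/\delta)$,

$$\Pr(|S_j|>3s_j)\le e^{-s_j}\le e^{-js}\le\delta4^{-j}.$$

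Condition on a value of $S_j$ with $|S_j|\le3s_j$, and let $X$ be the $S_j\times S_j$ block of $M_j$. (If $S_j$ is empty, then $M_{j-1}=M_j$.) The rows of $X$ have norm at most

$$r=\sqrt{3s_j}/p_j=n\sqrt{3/s_j}.$$

Each $i\in S_j$ lies in $S_{j-1}$ independently with probability $q=p_{j-1}/p_j\ge1/2$. So the variables $\xi_i=q^{-1}\mathbf 1\{i\in S_{j-1}\}-1$ are independent, have mean zero, and lie in $[-1,1]$. For this choice, $TXT$ is the $S_j\times S_j$ block of $M_{j-1}$. Lemma 2 with $\gamma=\delta4^{-j}$ gives, except with probability $\delta 4^{-j}$,

$$d(M_{j-1},M_j)\le42\,n\sqrt{\frac{3\log(36s_j^24^j/\delta)}{s_j}}=O\Big(\sqrt{j2^{-j}}\cdot n\sqrt{\ell/s}\Big).$$

The total failure probability over all $j$ is at most $2\delta\sum_{j\ge1}4^{-j}<\delta$. Since $\sum_j\sqrt{j2^{-j}}$ converges, the triangle inequality gives

$$d(M_0,A)=O\big(n\sqrt{\ell/s}\big).$$

This is at most $\varepsilon n$ when $s\ge C\varepsilon^{-2}\log(2/(\varepsilon\delta))$ and $C$ is large enough. ∎

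## 5. Squared row-norm sampling

Let $A\neq0$ be any symmetric $n\times n$ matrix. Put $F=\|A\|_F$ and $\pi_i=\|Ae_i\|^2/F^2$. Indices with $\pi_i=0$ are never sampled and do not affect the nonzero spectrum, so we omit them from the sums and constructions below.

The estimator has an integer parameter $s$ and a threshold $\tau$.

1. Obtain $A'$ from $A$ by zeroing each entry with $|A_{ik}|\ge\tau F\sqrt{\pi_i\pi_k}$. This rule is due to [BDDMR].
2. Independently for each $i$, take $\operatorname{Binomial}(s,\pi_i)$ copies of index $i$.
3. Form the matrix $W$, indexed by the copies, whose entry for a copy of $i$ and a copy of $k$ is $A'_{ik}/(s\sqrt{\pi_i\pi_k})$. Optionally, zero the diagonal of $W$.
4. Output $\hat\lambda_k=\lambda_k^+(W)-\lambda_{n+1-k}^+(-W)$ for $1\le k\le n$. Here $\lambda_k^+$ denotes the $k$th largest positive eigenvalue, or $0$ if there is none.

Whenever $W$ has at most $n$ nonzero eigenvalues, step 4 just pads them with zeros and sorts.

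**Theorem 3.** *Let $\varepsilon,\delta\in(0,1)$, $\kappa\ge2$ and $\tau=\kappa/\varepsilon$. If $s\ge C\kappa\varepsilon^{-2}\log\frac{\kappa}{\varepsilon\delta}$, then with probability at least $1-\delta$,*

$$\max_k|\hat\lambda_k-\lambda_k(A)|\le\varepsilon\|A\|_F.$$

The threshold of [SW] corresponds to $\kappa=\Theta(\log^2n)$, so Theorem 3 gives their bound $\varepsilon^{-2}\operatorname{polylog}(n/\varepsilon)$. Taking $\kappa=2$ gives the sample size of [MWW]. As in the proof in [SW], the diagonal is zeroed after indices are copied. Zeroing it beforehand would fail for $A=e_1e_1^{\mathsf T}$.

We first repeat Section 4 with unequal probabilities. The only extra work is to bound the row norms at each level.

**Proposition 4.** *Let $H$ be symmetric, and let $p_i\in(0,1]$ satisfy $\sum_ip_i\le s$, where $s\ge1$. Suppose that $R,b>0$ satisfy*

$$\|He_i\|^2\le R^2p_i,\qquad|H_{ik}|\le b\sqrt{p_ip_k}\qquad\text{for all }i,k.$$

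*Sample each $i$ independently with probability $p_i$. Let $M_{ik}=H_{ik}/\sqrt{p_ip_k}$ if $i$ and $k$ are both sampled, and $M_{ik}=0$ otherwise. Let $\delta\in(0,1)$ and $\ell=\log(2s/\delta)$. Then with probability at least $1-\delta$,*

$$d(M,H)=O(R\sqrt\ell+b\ell).$$

**Proof.** With $U_i$ as before, put $p_{i,j}=\min(1,2^jp_i)$ and $S_j=\{i:U_i\le p_{i,j}\}$. Let $M_j$ be the corresponding rescaled sample. Then $M_0$ is distributed as $M$, and $M_j=H$ for large $j$.

Fix $j\ge1$ and set

$$u=\log(8^js/\delta)=O(j\ell),\qquad\beta=4^{1-j}b^2.$$

Since $\mathbb E|S_j|\le2^js$, Markov's inequality gives $|S_j|\le e^u$ except with probability $\delta4^{-j}$.

Call $i$ *active* if $p_{i,j-1}<1$. In that case $p_{i,j}\ge2^{j-1}p_i$. For active $i$, conditionally on $i\in S_j$,

$$\|M_je_i\|^2=\frac{H_{ii}^2}{p_{i,j}^2}+\sum_{k\ne i}\mathbf 1\{k\in S_j\}\frac{H_{ik}^2}{p_{i,j}\,p_{k,j}}.$$

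The first term is at most $\beta$, and the sum has mean at most $2^{1-j}R^2$. Its $k$th term is at most $\beta$ if $k$ is active, and is constant otherwise. By (2), except with conditional probability $e^{-u}$,

$$\|M_je_i\|^2\le r^2:=2^{2-j}R^2+\beta(u+1).$$

The probability that some active $i\in S_j$ violates this bound is at most $\sum_ip_{i,j}e^{-u}\le\delta4^{-j}$.

Condition on a value of $S_j$ satisfying the size bound and these row bounds. Apply Lemma 2 to the $S_j\times S_j$ block of $M_j$, with

$$\xi_i=\frac{p_{i,j}}{p_{i,j-1}}\mathbf 1\{i\in S_{j-1}\}-1,\qquad\gamma=e^{-u}\le\delta4^{-j}.$$

Its hypotheses hold because $\xi_i\equiv0$ for inactive $i$. We obtain

$$d(M_{j-1},M_j)=O(r\sqrt u)=O\big(\sqrt{j2^{-j}}\,R\sqrt\ell+j2^{-j}\,b\ell\big).$$

Now sum over $j$. The total failure probability is at most $3\delta\sum_{j\ge1}4^{-j}=\delta$. ∎

**Proof of Theorem 3.** We bound the effect of zeroing as in [MWW]. Every zeroed entry satisfies $|A_{ik}|\le A_{ik}^2/(\tau F\sqrt{\pi_i\pi_k})$. Also $\sum_kA_{ik}^2=\pi_iF^2$. So for a unit vector $x$,

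$$|x^{\mathsf T}(A-A')x|\le\frac1{\tau F}\sum_{i,k}A_{ik}^2\cdot\frac12\Big(\frac{x_i^2}{\pi_i}+\frac{x_k^2}{\pi_k}\Big)=\frac F\tau.$$

Hence $d(A,A')\le\varepsilon F/2$.

Next, as in [SW], split each index into $s$ copies. Let $H=(\frac1s\mathbf 1\mathbf 1^{\mathsf T})\otimes A'$, where $\mathbf 1\in\mathbb R^s$ is the all-ones vector. Then $H$ has the same nonzero eigenvalues as $A'$. Sample each copy of $i$ with probability $\pi_i$. Proposition 4 applies with $R=F/\sqrt s$ and $b=\tau F/s$. Its matrix $M$ is $W$ padded with zeros, and the optional zeroing of the diagonal changes it by at most $b$ in norm.

Each $\lambda_k^+$ depends only on the nonzero spectrum and is 1-Lipschitz with respect to $d$. Moreover, $\lambda_k(A')=\lambda_k^+(H)-\lambda_{n+1-k}^+(-H)$. Therefore, with probability at least $1-\delta$, for all $k$,

$$|\hat\lambda_k-\lambda_k(A')|\le2\big(d(M,H)+b\big)=O\Big(F\sqrt{\ell/s}+\frac{\kappa F\ell}{\varepsilon s}\Big).$$

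For $C$ large enough, the hypothesis on $s$ makes this at most $\varepsilon F/2$. ∎

## 6. The logarithm in Theorem 1 is necessary

In the row-norm model, [MWW] show that every algorithm needs $\Omega(\varepsilon^{-2}\log(1/\varepsilon))$ indices. They note that their bound does not apply to the bounded-entry model. The following example shows that the uniform sampling estimator also needs the logarithm. It makes no claim about other estimators.

**Proposition 5.** *For every sufficiently large $s$, there are arbitrarily large $n$ and symmetric $A\in\{\pm1\}^{n\times n}$ for which the uniform sampling estimator satisfies*

$$\Pr\Big(d(M,A)\ge\frac n{10}\sqrt{\frac{\log s}{s}}\Big)\ge0.9.$$

**Proof.** Choose a power of two $h$ such that $\mu=s/h$ lies in $[\frac1{100}\log s,\frac1{50}\log s]$. Let $n$ be a multiple of $h$. Obtain $A$ from the symmetric $h\times h$ Sylvester–Hadamard matrix by replacing each entry with a constant block of size $n/h$. Then $\|A\|=n/\sqrt h$.

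Let $N_a$ be the number of sampled indices in the $a$th group. The matrix $M$ has $N_a$ identical rows of norm $(n/s)\sqrt{|S|}$, so

$$\|M\|\ge(n/s)\sqrt{N_a|S|}.$$

As $n\to\infty$, the $N_a$ converge jointly to independent Poisson variables of mean $\mu$. For large $s$ we have $q:=\lceil8\mu\rceil\le9\mu$, and each of these Poisson variables equals $q$ with probability

$$e^{-\mu}\mu^q/q!\ge e^{-\mu}9^{-9\mu}\ge e^{-21\mu}\ge s^{-1/2}.$$

There are $h\ge50s/\log s$ groups, and $|S|$ has mean $s$ and variance at most $s$. So for large $s$ and then large $n$, with probability at least $0.9$, some $N_a\ge8\mu$ and also $|S|\ge s/2$. On this event $\|M\|\ge2n/\sqrt h$, and

$$d(M,A)\ge\|M\|-\|A\|\ge\frac n{\sqrt h}\ge\frac n{10}\sqrt{\frac{\log s}s}.\qquad∎$$
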